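\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\imm}{\looparrowright}
\newcommand{\ol}{\overline}

\title{The structure theorem for relative Thom polynomials via doubling}
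\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tanabe's structure theorem writes the Thom polynomial of a $\K$-singularity type, relative to a framed immersion, as a polynomial in Kervaire's relative characteristic classes plus a correction term.
We give a short proof by gluing two copies of the classifying space along the prescribed manifold.
The proof needs neither difference classes of frames nor $\K$-invariance, and it covers the unoriented, oriented, and complex versions.
It also shows that the correction term is always zero, which confirms Tanabe's conjecture for immersions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The locus where a generic map has singularities of a type $\eta$ is dual to a polynomial $\Tp(\eta)$ in the characteristic classes of the source and the target~\cite{Tho55}; see~\cite{Rim24,Ohm25} for surveys.
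If the map is an immersion near the boundary of its source, the locus has a dual in relative cohomology.
This finer class underlies the formulas of Ekholm--Sz\H{u}cs~\cite{ESz03} and Saeki--Sz\H{u}cs--Takase~\cite{SSzT02} for regular homotopy invariants.

Tanabe~\cite{Tan26} constructed its universal form.
Let $1\le m\le n$ and $\ell=n-m$.
Let $B$ be $\BO(m)\times\BO(n)$ or $\BU(m)\times\BU(n)$, and let $E$, $F$ be the tautological bundles pulled back from the two factors.
Consider an immersion $\phi\colon M_0\imm N_0$ of a compact $m$-manifold into a parallelizable $n$-manifold, with trivialized normal bundle.
Following Tanabe, we call it a {\it framable prescribed datum}.
After embedding $M_0$ in $B$ by a classifying map, one obtains the {\it relative Thom polynomial} $\Tp(\eta|\phi)\in H^*(B,M_0)$.

A frame $\Theta$ on $N_0$ gives frames $\Theta$ of $F$ and $\theta$ of $\epsilon^\ell\oplus E$ over $M_0$, and hence relative characteristic classes $cl_i$ in the sense of Kervaire~\cite{Ker57}.
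The structure theorem~\cite[Main Theorems 1--3]{Tan26} says that, for every $\K$-singularity type $\eta$, there is a unique {\it correction term} $\alpha(\eta|\phi)\in H^*(M_0)$ such that
\begin{equation}\label{eq:structure}
\Tp(\eta|\phi)=\Tp(\eta)\big(cl_i(\epsilon^\ell\oplus E|\theta),\,cl_j(F|\Theta)\big)+\delta^*\alpha(\eta|\phi)
\end{equation}
for all $\Theta$.
Tanabe examined nine families of examples and showed, by several different arguments, that $\alpha(\eta|\phi)$ vanishes in eight of them.
He conjectured that it vanishes whenever $\eta$ has codimension $m$, $N_0=\R^n$, and $M_0$ is a collar of a null-cobordant manifold.

\subsection{Main result}

\subsubsection{Structure theorem}

We prove \eqref{eq:structure} by showing directly that it holds with $\alpha(\eta|\phi)=0$.
In the following statements, $\eta\subset J^K(m,n)$ is any $\A$- or $\K$-singularity type of codimension $q\ge1$, $\phi$ is any framable prescribed datum, and $\Theta$ is any frame on $N_0$.

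\begin{maintheorem}[real $C^\infty$ unoriented version]\label{main:w}
In $H^q(B,M_0;\Z_2)$,
\[\Tp(\eta|\phi)=\Tp(\eta)\big(w_i(\epsilon^\ell\oplus E|\theta),\,w_j(F|\Theta)\big).\]
\end{maintheorem}

\begin{maintheorem}[real $C^\infty$ oriented version]\label{main:p}
If $\eta$ is cooriented, then in $H^q(B,M_0;\Z)$ modulo $2$-torsion,
\[\Tp(\eta|\phi)\equiv\Tp(\eta)\big(p_i(\epsilon^\ell\oplus E|\theta),\,p_j(F|\Theta)\big).\]
\end{maintheorem}

\begin{maintheorem}[complex analytic version]\label{main:c}
If $\eta$, $\phi$, and $\Theta$ are complex, then in $H^{2q}(B,M_0;\Z)$,
\[\Tp(\eta|\phi)=\Tp(\eta)\big(c_i(\epsilon^\ell\oplus E|\theta),\,c_j(F|\Theta)\big).\]
\end{maintheorem}

We also prove the uniqueness of the correction term.
Thus the structure theorem and the conjecture in the range $m\le n$ follow together.

Two extreme cases of the statement \eqref{eq:structure} need care.
In cohomological degree $1$, uniqueness can hold only modulo $\operatorname{Ker}\delta^*$, as it is phrased in~\cite[Theorem 5.3]{Tan26}.
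In the unoriented version with $q=m+1\le n$, the monomial $w_q$ must be kept with the same coefficient as $w'_q$, as it is in Tanabe's proof.
This second point matters only if $M_0$ has a closed component, and there \eqref{eq:structure} can fail without it (Remark~\ref{rem:convention}).

\subsubsection{Method}

The proof in~\cite{Tan26} first obtains a correction term for each frame from the exact sequence of $(B,M_0)$, and then shows that two frames give the same term.
The second step uses obstruction-theoretic difference classes, their naturality, and the vanishing of products with coboundaries.
It ends with the theorem that the Thom polynomial of a $\K$-type is a polynomial in the quotient classes.

We use none of these four ingredients, because we never compare two frames.
We apply the exact sequence to the double $B\cup_{M_0}B$ in place of $B$.
On the second copy of $B$ we take $\epsilon^\ell\oplus E$ as the target bundle.
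There the jet of $\phi$ extends without singularities, so the correction term can be read off.

Doubling a space and clutching two bundles is the classical construction of the difference element in $K$-theory~\cite{ABS64}; for its use in Riemann--Hurwitz formulas, see~\cite{GV15}.
The closest argument in singularity theory is Takase's, presented in~\cite[\S8.2]{Tan26}, which closes up several copies of a map by a piece without $\eta$-points.
It requires a finite cobordism group of immersions and a type of corank at least two.
Our second piece is only a section of a jet bundle, so no such conditions arise.

\subsection*{Organization}

\S\ref{sec:prelim} collects the definitions.
\S\ref{sec:main} contains the proofs of the Main Theorems.
\S\ref{sec:conseq} applies them to maps and to the example left open in~\cite{Tan26}.

\subsection*{Conventions}

Base spaces and their subspaces form CW pairs, and sections are only required to be continuous.
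For a pair $(X,S)$, we write
\[H^{d-1}(X)\longrightarrow H^{d-1}(S)\xrightarrow{\ \delta^*\ }H^d(X,S)\xrightarrow{\ j^*\ }H^d(X)\]
for its exact sequence.
The trivial bundle of rank $k$ is $\epsilon^k$.
A congruence modulo $2$-torsion means that twice the difference is zero.
Coefficients are $\Z_2$ in the unoriented version and $\Z$ in the other two.

\section{Relative Thom polynomials and relative characteristic classes}\label{sec:prelim}

\subsection{Relative Thom polynomials}

A {\it singularity type} of codimension $q\ge1$ is a stratified cycle $\eta\subset J^K(m,n)$ of that codimension which is invariant under Mather's group $\A$ or $\K$ and carries an equivariant refined fundamental class~\cite[\S2]{Tan26}.
A $\K$-invariant set is also $\A$-invariant.
The class has degree $d=q$ in the real versions and $d=2q$ in the complex version.

For vector bundles $E'$, $F'$ of ranks $m$, $n$ over a space $X$, put
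\[J=J^K(E',F')=\bigoplus_{k=1}^K\Hom(\mathrm{Sym}^kE',F').\]
We call the component with $k=1$ the {\it linear part}.
Let $\ol\eta(E',F')\subset J$ be the subbundle with fiber $\ol\eta$.
The equivariant class induces a class $[[\ol\eta]]\in H^d(J,J-\ol\eta(E',F'))$, compatible with pull-backs of bundles.

\begin{definition}[{cf.~\cite[\S3.1]{Tan26}}]
Let $\sigma$ be a section of $J$ over $S\subset X$ which avoids $\ol\eta(E',F')$.
Extend it to a section $\tilde\sigma$ of the vector bundle $J$ over $X$, and put
\[\Tp(\eta|\sigma)=\tilde\sigma^*[[\ol\eta]]\in H^d(X,S).\]
\end{definition}

Any two extensions are linearly homotopic relative to $S$.
Hence this class is well defined, and it is natural for maps of pairs.
For $S=\varnothing$ it is the absolute Thom polynomial $\Tp(\eta)$ evaluated on $(E',F')$.
For $X=B$ it is Tanabe's class, since $\tilde\sigma$ is a homotopy inverse of the projection $(J,\sigma(S))\to(X,S)$.

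\begin{lemma}\label{lem:vanish}
If the linear part of $\sigma$ extends to a fiberwise injective homomorphism $E'\to F'$ over $X$, then $\Tp(\eta|\sigma)=0$.
\end{lemma}

\begin{proof}
By the local normal form of immersions, the jets with injective linear part form a single open $\A$-orbit.
The invariant set $\ol\eta$ has positive codimension, so it is disjoint from this orbit.
Choose $\tilde\sigma$ with injective linear part, extending the other components arbitrarily.
Then $\tilde\sigma$ avoids $\ol\eta(E',F')$ everywhere, and $\tilde\sigma^*$ factors through $H^d(X,X)=0$.
\end{proof}

\subsection{Relative characteristic classes}

Let $\xi$ be a vector bundle of rank $n$ over $X$, with a frame $\rho$ over $S$.
Kervaire's class $w_i(\xi|\rho)\in H^i(X,S;\Z_2)$, for $1\le i\le n$, is the mod $2$ primary obstruction to extending the last $n-i+1$ vectors of $\rho$ to independent sections over $X$.
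For complex bundles, the integral obstruction is $c_i(\xi|\rho)\in H^{2i}(X,S;\Z)$.
For real bundles, one puts $p_i(\xi|\rho)=(-1)^ic_{2i}(\xi\otimes\mathbb C|\rho)$.
The proofs of the Main Theorems use only two facts from~\cite{Ker57}: these classes are natural for maps of pairs, and $j^*$ sends them to the ordinary characteristic classes of $\xi$.

\section{Structure of relative Thom polynomials}\label{sec:main}

\subsection{Real \texorpdfstring{$C^\infty$}{C-infty} unoriented version}

\subsubsection{Setup}

Fix a framable prescribed datum $\phi\colon M_0\imm N_0$ and a frame $\Theta$ on $N_0$.
As in~\cite{Tan26}, regard $M_0$ as a subcomplex of $B$ with $E|_{M_0}=TM_0$ and $F|_{M_0}=\phi^*TN_0$.
The jet extension $j^K\phi$ is a section of $J^K(E,F)$ over $M_0$ with linear part $d\phi$.
By definition, $\Tp(\eta|\phi)=\Tp(\eta|j^K\phi)$.

The normal trivialization and $d\phi$ give an isomorphism
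\[u\colon(\epsilon^\ell\oplus E)|_{M_0}\longrightarrow F|_{M_0},\qquad u|_E=d\phi.\]
We keep the name $\Theta$ for the induced frame of $F|_{M_0}$, and put $\theta=u^{-1}\Theta$.

The bundles $\epsilon^\ell\oplus E$ and $F$ both have rank $n$.
Let $P(x,y)\in\Z_2[x_1,\dots,x_n,y_1,\dots,y_n]$, where $\deg x_i=\deg y_i=i$, be any homogeneous polynomial of degree $q$ such that
\begin{gather}
\Tp(\eta)=P\big(w_i(\epsilon^\ell\oplus E),w_j(F)\big)\quad\text{in }H^q(B),\label{eq:P}\\
\text{if $q=m+1\le n$, then $x_q$ and $y_q$ have the same coefficient in $P$.}\label{eq:convention}
\end{gather}
One may take the usual Thom polynomial, adding $x_{m+1}$ if \eqref{eq:convention} requires it; this preserves \eqref{eq:P} because $w_{m+1}(E)=0$.
An expression of $\Tp(\eta)$ in the quotient classes, when there is one, also qualifies.
We abbreviate
\begin{align*}
P(\theta,\Theta)&=P\big(w_i(\epsilon^\ell\oplus E|\theta),\,w_j(F|\Theta)\big),\\
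P(\theta,\theta)&=P\big(w_i(\epsilon^\ell\oplus E|\theta),\,w_j(\epsilon^\ell\oplus E|\theta)\big).
\end{align*}
By naturality, the arguments of $P(\theta,\Theta)$ are the classes written in~\cite{Tan26} as $(\mathrm{pr}_1)^*w_i(\epsilon^\ell\oplus\gamma^m|\theta)$ and $(\mathrm{pr}_2)^*w_j(\gamma^n|\Theta)$.

\subsubsection{Main theorem and its proof}

\begin{theorem}[$=$ Main Theorem~\ref{main:w}]\label{thm:w}
We have $\Tp(\eta|\phi)=P(\theta,\Theta)$ in $H^q(B,M_0;\Z_2)$.
Hence \eqref{eq:structure} holds for every $\Theta$ with $\alpha(\eta|\phi)=0$.
This is the only solution if $q\ge2$, and the only one modulo constants if $q=1$.
\end{theorem}

The formula follows from two claims.

\begin{claim}\label{claim:double}
$\Tp(\eta|\phi)=P(\theta,\Theta)-P(\theta,\theta)$.
\end{claim}

\begin{proof}
Let $D=B_+\cup_{M_0}B_-$ consist of two copies of $B$ glued along $M_0$, with inclusions $i_\pm\colon(B,M_0)\to(D,M_0)$.
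Define vector bundles over $D$ by
\[\hat E=E\cup_{\mathrm{id}}E,\qquad \hat F=F\cup_u(\epsilon^\ell\oplus E),\]
where the first piece lies over $B_+$ and the second over $B_-$.
(The bundle $\hat F$ is locally trivial because $u$ extends to an isomorphism near $M_0$.)
Over $M_0$, we identify them with $E$ and $F$.
Consider
\[z=\Tp(\eta|j^K\phi)-P\big(w_i(\epsilon^\ell\oplus\hat E|\theta),\,w_j(\hat F|\Theta)\big)\in H^q(D,M_0),\]
where $j^K\phi$ is viewed as a section of $J^K(\hat E,\hat F)$ over $M_0$.

Pulling back \eqref{eq:P} by a classifying map of $(\hat E,\hat F)$ gives $j^*z=0$.
So $z=\delta^*a$ for some $a\in H^{q-1}(M_0)$.
Both $i_+$ and $i_-$ are the identity on $M_0$, and therefore
\[i_+^*z=\delta^*a=i_-^*z\quad\text{in }H^q(B,M_0).\]
By naturality, the left-hand side is $\Tp(\eta|\phi)-P(\theta,\Theta)$.
Seen from $B_-$, the frame $\Theta$ is $u^{-1}\Theta=\theta$.
Likewise, the linear part of $j^K\phi$ is $u^{-1}\circ d\phi$, which is the inclusion $E\to\epsilon^\ell\oplus E$.
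This inclusion is defined over all of $B_-$.
By Lemma~\ref{lem:vanish}, the right-hand side is $0-P(\theta,\theta)$.
\end{proof}

\begin{claim}\label{claim:diagonal}
$P(\theta,\theta)=0$.
\end{claim}

\begin{proof}
Put $Q(x)=P(x,x)$.
Applying $j^*$ to Claim~\ref{claim:double} and using \eqref{eq:P}, we get
\[0=j^*P(\theta,\theta)=Q\big(w_1(E),\dots,w_m(E),0,\dots,0\big).\]
If $q\ge m+2$, then $H^{q-1}(M_0)=0$, so $j^*$ is injective and we are done.
If $q\le m+1$, then $Q$ involves only $x_1,\dots,x_m$, by its degree and \eqref{eq:convention}.
Since $w_1(E),\dots,w_m(E)$ are algebraically independent, $Q$ is the zero polynomial.
\end{proof}

For uniqueness, recall that $\operatorname{Ker}\delta^*$ is the image of $H^{q-1}(B)\to H^{q-1}(M_0)$.
For $q=1$ it consists of the constants.
For $q\ge2$ it is zero, because $H^*(B)$ is generated by the Stiefel--Whitney classes of $E$ and $F$, and both bundles are stably trivial over $M_0$.
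This proves Theorem~\ref{thm:w}.\qed

\begin{remark}\label{rem:convention}
Suppose that $q=m+1\le n$.
Deleting the monomial $x_{m+1}$ from $P$ changes $P(\theta,\Theta)$ by a multiple of $w_{m+1}(\epsilon^\ell\oplus E|\theta)$.
This class lies in $\operatorname{Ker}j^*=\delta^*H^m(M_0)$.
So \eqref{eq:convention} can be ignored when $M_0$ has no closed component.

In general it cannot be ignored, even if a correction term is allowed.
Let $(m,n)=(1,2)$ and $\eta=A_1$, so that $\Tp(\eta)=w_2(\Hom(E,F))$.
Without $x_2$, this is represented by $P_0=x_1^2+x_1y_1+y_2$.
Let $\phi$ be the inclusion of $S^1\times\{0\}$ in $S^1\times\R$, and let $\Theta$, $\Xi$ be frames which differ by one full rotation along $S^1$.
They define the same orientation, so they give the same relative classes $w_1$.
The two values of $P_0$ therefore differ by $w_2(F|\Xi)-w_2(F|\Theta)$.
This is $\delta^*$ of the generator of $H^1(S^1;\Z_2)$, which is nonzero.
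Thus, with $P_0$, no single class $\alpha$ satisfies \eqref{eq:structure} for both frames.
\end{remark}

\subsection{Real \texorpdfstring{$C^\infty$}{C-infty} oriented and complex analytic versions}

We keep the notation $u$, $\theta$, $P(\theta,\Theta)$, $P(\theta,\theta)$, and $Q$, with Pontryagin or Chern classes in place of Stiefel--Whitney classes.
No analogue of \eqref{eq:convention} is needed.

\subsubsection{Real $C^\infty$ oriented version}

By~\cite{Bro82} and the K\"unneth theorem,
\begin{equation}\label{eq:integral}
H^*(B;\Z)=\Z\big[p_1(E),\dots,p_{\lfloor m/2\rfloor}(E),p_1(F),\dots,p_{\lfloor n/2\rfloor}(F)\big]\oplus\operatorname{Im}\beta,
\end{equation}
where $\beta$ is the Bockstein homomorphism from $\Z_2$ to $\Z$ coefficients.
For a cooriented type $\eta$, let $P$ be a homogeneous integral polynomial of degree $q$, with $\deg x_i=\deg y_i=4i$, which represents $\Tp(\eta)$ modulo $2$-torsion.

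\begin{theorem}[$=$ Main Theorem~\ref{main:p}]\label{thm:p}
We have $2\,\Tp(\eta|\phi)=2P(\theta,\Theta)$ in $H^q(B,M_0;\Z)$.
Hence \eqref{eq:structure} holds modulo $2$-torsion with $\alpha(\eta|\phi)=0$.
This solution is unique modulo $2$-torsion if $q\ge2$, and modulo constants if $q=1$.
\end{theorem}

\begin{proof}
In the proof of Claim~\ref{claim:double} we now have $j^*(2z)=0$.
Using $2z$ in place of $z$ gives
\[2\,\Tp(\eta|\phi)=2P(\theta,\Theta)-2P(\theta,\theta),\]
and then $j^*(2P(\theta,\theta))=0$.
If $q\ge m+2$, then $j^*$ is injective.
If $q\le m+1$, then each variable $x_i$ of $Q$ satisfies $4i\le m+1\le 2m$, so $i\le\lfloor m/2\rfloor$, and $Q=0$ by \eqref{eq:integral}.
In both cases $2P(\theta,\theta)=0$.

The Pontryagin classes of $E$ and $F$ vanish on $M_0$, as do all mod $2$ classes of $B$ of positive degree.
By \eqref{eq:integral}, the restriction $H^*(B;\Z)\to H^*(M_0;\Z)$ is therefore zero in positive degrees.
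So $\operatorname{Ker}\delta^*$ is zero for $q\ge2$ and consists of the constants for $q=1$.
Applying this to $2\alpha$ gives uniqueness.
\end{proof}

\begin{remark}
Tanabe notes that the $2$-torsion can be retained~\cite[\S5.2.1]{Tan26}.
The correction term is then still zero.
Write $\Tp(\eta)=P(p_i,p'_j)+\beta W(w_i,w'_j)$, with $W=0$ if $q=1$, and substitute relative classes in both terms.
Since $\beta$ is natural, Claim~\ref{claim:double} holds exactly for this expression.
The case $q\ge m+2$ is as before.

If $q\le m+1$, then again $Q=0$.
What remains is the pull-back of $b=\beta W(w_i,w_j)\in H^q(\BO(n),*;\Z)$ by a map of pairs classifying $(\epsilon^\ell\oplus E,\theta)$.
Applying $j^*$ shows that $b$ vanishes on $\BO(m)$.
So its mod $2$ reduction is zero, or else it is $w_{m+1}$ with $m+1\le n$.
The latter is impossible, because $\mathrm{Sq}^1w_{m+1}=w_1w_{m+1}+m\,w_{m+2}\ne0$.
Thus $b$ is twice a torsion class.
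All torsion in $H^*(\BO(n);\Z)$ is killed by $2$, so $b=0$.
\end{remark}

\subsubsection{Complex analytic version}

Let $\eta$ be a complex type of complex codimension $q$.
Let $P$ be a homogeneous integral polynomial of degree $2q$, with $\deg x_i=\deg y_i=2i$, which represents $\Tp(\eta)$.

\begin{theorem}[$=$ Main Theorem~\ref{main:c}]\label{thm:c}
We have $\Tp(\eta|\phi)=P(\theta,\Theta)$ in $H^{2q}(B,M_0;\Z)$.
Hence $\alpha(\eta|\phi)=0$ is the unique solution of \eqref{eq:structure}.
\end{theorem}

\begin{proof}
The proof of Claim~\ref{claim:double} applies unchanged in degree $2q$, and it gives $j^*P(\theta,\theta)=0$.
The real dimension of $M_0$ is $2m$.
If $q>m$, then $H^{2q-1}(M_0)=0$ and $j^*$ is injective.
If $q\le m$, then $Q=0$ by the algebraic independence of $c_1(E),\dots,c_m(E)$.
In both cases $P(\theta,\theta)=0$.
Finally, $\delta^*$ is injective because $H^{2q-1}(B;\Z)=0$.
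\end{proof}

\section{Consequences}\label{sec:conseq}

Let $f\colon M\to N$ be an {\it extension datum} of $\phi$.
That is, $M$ and $N$ contain $M_0$ and $N_0$ as closed subsets and codimension-zero submanifolds, $\partial M\subset\partial M_0$, the map $f$ extends $\phi$, and $j^Kf$ is transverse to the strata of $\ol\eta$.

\begin{corollary}\label{cor:maps}
The class dual to the $\eta$-locus of $f$ in $H^*(M,M_0)$ is
\[\big[\ol{\eta(f)}\big]=P\big(cl_i(\epsilon^\ell\oplus TM|\theta),\,f^*cl_j(TN|\Theta)\big),\]
where $cl=w$, $p$, or $c$.
For $cl=p$, the equality is modulo $2$-torsion.
\end{corollary}

\begin{proof}
The embedding $M_0\subset B$, with its bundle identifications, extends to a classifying map $M\to B$ of $(TM,f^*TN)$.
Pull back the corresponding Main Theorem by this map.
Its left-hand side becomes $(j^Kf)^*[[\ol\eta]]$, which is $[\ol{\eta(f)}]$ by transversality.
\end{proof}

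We finish with the example left open in~\cite{Tan26}, called Case (vii) there.
Let $M$ be a compact oriented $4$-manifold with boundary $V$ and collar $M_0$.
Let $f\colon M\to\R^5$ be a generic map which is an immersion on $M_0$, and let $\theta$ be induced by the standard frame on $\R^5$.
With the sign conventions of~\cite[\S8.1]{Tan26}, the Saeki--Sz\H{u}cs--Takase invariant~\cite{SSzT02} and the signature defect are
\begin{align*}
i_a(f|_V)&=\tfrac32\big(\operatorname{sign}M-\tau(V)\big)+\tfrac12\#A_2(f),\\
h(V,\theta)&=p_1[\epsilon^1\oplus TM|\theta]-3\operatorname{sign}M.
\end{align*}
Here $\tau(V)=\dim_{\Z_2}(\operatorname{Tor}H_1(V;\Z)\otimes\Z_2)$, the number $\#A_2(f)$ counts cusps with signs, and square brackets denote evaluation on $[M,\partial M]$.
Tanabe derived the second identity below under the hypothesis $\alpha(A_2|\phi)=0$.

\begin{corollary}
We have $\#A_2(f)=-p_1[\epsilon^1\oplus TM|\theta]$, and consequently
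\[2\,i_a(f|_V)=-3\tau(V)-h(V,\theta).\]
\end{corollary}

\begin{proof}
In these dimensions, $\Tp(A_2)(p_i,0)=-p_1$ modulo $2$-torsion~\cite[Lemma 3]{Szu00}.
Apply Corollary~\ref{cor:maps} with $N=N_0=\R^5$.
The target classes vanish and $H^4(M,M_0;\Z)$ is torsion-free, which gives the first identity.
Substituting it into the two definitions gives the second.
\end{proof}

\end{document}
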